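\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\MI}{\mathbf{I}}

\title{Boxicity and Degeneracy:\\ A Double Logarithmic Bound and Its Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{boxicity} $\boxi(G)$ of a graph $G$ is the least $d$ for which the vertices can be assigned axis-parallel boxes in $\mathbb{R}^d$ so that two boxes meet exactly when their vertices are adjacent. A graph is \emph{$k$-degenerate} if each of its subgraphs has a vertex of degree at most $k$. Scott and Wood asked how large the boxicity of a $k$-degenerate graph of maximum degree $\Delta$ can be. The best upper bound so far, due to Majumder and Mathew, is $O(k\log\Delta)$.

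We prove that $\boxi(G)=O(k2^k\log\log\Delta)$ for every such graph. For each fixed $k\ge2$ this is an exponential improvement, and it is best possible. We also prove that the bound $O(k\log\Delta)$ is best possible as soon as $k\ge(1+\varepsilon)\log_2\log_2\Delta$. In the remaining range we determine the answer up to a factor $O(k)$. The upper bound construction resembles the one by which Chandran and Sivadasan bounded boxicity in terms of treewidth, with a height function obtained from a variational problem in place of the tree. The lower bound is an entropy argument.

As consequences we obtain corresponding bounds in terms of the number of vertices, for graphs of bounded arboricity or thickness, and for the dimension of posets.
\end{abstract}

\section{Introduction}

\subsection{Boxicity}

All graphs here are finite and simple, and $\log$ has base $2$. We write $N(v)$ for the set of neighbours of $v$, and put $N[v]=N(v)\cup\{v\}$ and $[m]=\{1,\dots,m\}$.

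A \emph{box} in $\mathbb{R}^d$ is a product of $d$ closed intervals. Roberts \cite{Roberts} defined $\boxi(G)$ as the least $d\ge1$ such that $G$ is an intersection graph of boxes in $\mathbb{R}^d$. Many sparse graphs have small boxicity. Thomassen \cite{Thomassen} proved that three dimensions suffice for planar graphs. Chandran and Sivadasan \cite{CS} proved that $\boxi(G)\le\tw(G)+2$, where $\tw(G)$ is the treewidth. Esperet and Wiechert \cite{EW} gave a bound in terms of the weak $2$-colouring number.

The dependence on the maximum degree $\Delta$ is tied to the dimension of posets, as Adiga, Bhowmick and Chandran \cite{ABC} showed. Through this connection, a theorem of F\"uredi and Kahn \cite{FK} gives the upper bound $O(\Delta\log^2\Delta)$, and a theorem of Erd\H{o}s, Kierstead and Trotter \cite{EKT} gives graphs of boxicity $\Omega(\Delta\log\Delta)$. Scott and Wood \cite{SW} lowered the upper bound to $\Delta\log^{1+o(1)}\Delta$. Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS} recently reached $O(\Delta\log\Delta)$.

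\subsection{Degeneracy}

Degeneracy alone does not bound boxicity. Forests have boxicity at most $2$, but the graph obtained by subdividing each edge of $K_n$ once is $2$-degenerate and has boxicity $\Theta(\log\log n)$ (see \cite{EJ}). Adiga, Chandran and Mathew \cite{ACM} proved that a $k$-degenerate graph on $n$ vertices has boxicity $O(k\log n)$.

Let $b(k,\Delta)$ be the largest boxicity of a $k$-degenerate graph of maximum degree at most $\Delta$. Determining $b(k,\Delta)$ is one of the open problems of Scott and Wood \cite{SW}. The best known upper bound is the following.

\begin{thm}[Majumder and Mathew \cite{MM}]\label{thm:MM}
$b(k,\Delta)=O(k\log\Delta)$.
\end{thm}

Thus, even for $k=2$, the answer was only known to lie between $\log\log\Delta$ and $\log\Delta$, up to constant factors.

More is known about bipartite graphs in which every degree on one side is at most $k$. Here the problem is close to Dushnik's problem \cite{Dushnik} of finding few orderings of $[m]$ such that each element precedes any $k$ others in one of them. A construction of Hajnal, published by Spencer \cite{Spencer}, uses $O(k2^k\log\log m)$ orderings. An argument in \cite{SW} turns it into a bound $O(k2^k\log\log\Delta)$ for these bipartite graphs. Kierstead \cite{Kierstead} proved lower bounds for Dushnik's problem. Applied to the family of all $k$-subsets of $[m]$, they give $b(k,\Delta)=\Omega(2^k\log\log\Delta)$ when $k$ is small. When $k$ is large, they miss $k\log\Delta$ by a factor of about $\log k$.

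\section{Our Results}

Our main result shows that $b(k,\Delta)$ changes its behaviour at $k\approx\log\log\Delta$.

\medskip\noindent\textbf{Theorem.}
\emph{There are absolute constants $c,C>0$ such that, for all integers $2\le k\le\Delta$ with $\Delta\ge4$,
\[
c\min\{\log\Delta,\;2^k\log\log\Delta\}\ \le\ b(k,\Delta)\ \le\ Ck\min\{\log\Delta,\;2^k\log\log\Delta\}.
\]
Moreover, if $0<\varepsilon\le1$ and $k\ge(1+\varepsilon)\log\log\Delta$, then $b(k,\Delta)\ge c\,\varepsilon k\log\Delta$.}

\medskip
The term $k\log\Delta$ in the upper bound is Theorem~\ref{thm:MM}, which we use for nothing else. The term $k2^k\log\log\Delta$ and the lower bounds are proved here. The table lists the outcome for large $\Delta$ and fixed $\varepsilon$.

\begin{center}
\begin{tabular}{|c|c|}
\hline
Range of $k$ & Order of $b(k,\Delta)$\\ \hline\hline
$k\ge2$ fixed & $\log\log\Delta$\\ \hline
$2\le k\le\log\log\Delta-\log\log\log\Delta$ & between $2^k\log\log\Delta$ and $k2^k\log\log\Delta$\\ \hline
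larger $k$, below $(1+\varepsilon)\log\log\Delta$ & between $\log\Delta$ and $k\log\Delta$\\ \hline
$(1+\varepsilon)\log\log\Delta\le k\le\Delta$ & $k\log\Delta$\\ \hline
\end{tabular}
\end{center}

In the first and last rows the question of Scott and Wood is answered up to a constant factor. In the two middle rows we leave a factor $k=O(\log\log\Delta)$. Section~\ref{sec:tight} relates this factor to two classical problems.

\medskip\noindent\textbf{The method.}
In \cite{CS}, a rooted tree decomposition gives every vertex a height. The vertices are coloured so that the neighbours of a vertex that are closer to the root have distinct colours. One interval graph removes the non-edges whose ends are unrelated in the tree. Every other non-edge is removed by the interval graph of a single colour class. In that graph the class is laid out by height, and each remaining vertex gets an interval that starts at its first neighbour in the class.

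Our construction resembles this one, but a degenerate graph has no useful tree decomposition. Instead we construct a height function that changes by only $O(\log\Delta)$ along each edge, and for which each vertex has at most $k$ neighbours whose height is smaller by two or more. One interval graph then removes all non-edges whose ends differ much in height. For the other non-edges, heights matter only modulo $O(\log\Delta)$ and colours have $O(\log\Delta)$ bits. So $O_k(\log\log\Delta)$ interval graphs can treat all heights and colours together. The familiar layering by repeated removal of low-degree vertices (see \cite{BE}) does not suffice, because an edge may skip about $\log n$ of its layers.

\medskip\noindent\textbf{Consequences on special graphs.}
The upper bound of \cite{ACM} also improves exponentially when $k$ is fixed.

\medskip\noindent\textbf{Theorem.}
\emph{For fixed $k\ge2$, the largest boxicity of a $k$-degenerate graph on $n$ vertices is $\Theta(\log\log n)$. The same holds for graphs of arboricity at most $k$ and for graphs of thickness at most $k$.}

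\medskip\noindent\textbf{Consequences on posets.}
The bounds of the main theorem also hold for the largest dimension of a poset whose comparability graph is $k$-degenerate and has maximum degree at most $\Delta$.

\section{Height Functions and Colourings}\label{sec:height}

\begin{defn}
A graph is \textbf{$k$-orientable} if its edges can be directed so that every out-degree is at most $k$.
\end{defn}

A $k$-degenerate graph is $k$-orientable: repeatedly delete a vertex of minimum degree, directing its remaining edges away from it. In this section and in Section~\ref{sec:up}, $G=(V,E)$ is a $k$-orientable graph of maximum degree at most $\Delta$, where $2\le k\le\Delta$ and $\Delta\ge4$. We put
\[
D=\lceil2\log\Delta\rceil,\qquad K=4(k+1),\qquad R=(k+1)(K^2+1)^2 .
\]

The heights will be logarithms of the following weights, which form a nonlinear analogue of the Perron vector.

\begin{lem}\label{lem:weights}
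There are positive reals $(y_v)_{v\in V}$ such that every vertex $v$ satisfies
\begin{equation}\label{eq:weights}
\sum_{w\in N(v)}\left[\Bigl(\frac{y_w}{y_v+y_w}\Bigr)^2+\frac1{2\Delta}\sqrt{\frac{y_w}{y_v}}\,\right]\ \le\ k+\frac12 .
\end{equation}
\end{lem}

\begin{proof}
Components can be treated separately, and an isolated vertex can have any weight. So assume that $G$ is connected and has an edge. For nonnegative $y$ define
\[
\Phi(y)=\sum_{uv\in E}\left[\frac{y_uy_v}{y_u+y_v}+\frac{\sqrt{y_uy_v}}{\Delta}\right],
\]
where $0/0$ means $0$. This function is continuous and homogeneous of degree one. Let $y$ maximize it over the simplex $\sum_vy_v=1$.

The first term of an edge is at most the weight of its tail in the orientation, so the first terms sum to at most $k$. Since $\sqrt{y_uy_v}\le(y_u+y_v)/2$, the second terms sum to at most $1/2$. Hence $\Phi(y)\le k+1/2$.

Suppose that some weight is zero. By connectivity there is an edge $vw$ with $y_v=0<y_w$. Multiply all weights by $1-\eta$ and then give $v$ the weight $\eta$. The new value of $\Phi$ is at least
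\[
(1-\eta)\Phi(y)+\frac{\sqrt{\eta(1-\eta)y_w}}{\Delta},
\]
which exceeds $\Phi(y)$ for small $\eta>0$. This is impossible, so all weights are positive.

It follows that $\Phi$ is differentiable at $y$ and that all its partial derivatives there have a common value $\lambda$. Euler's identity gives $\lambda=\sum_vy_v\,\partial\Phi/\partial y_v=\Phi(y)\le k+1/2$. The left side of \eqref{eq:weights} is exactly $\partial\Phi/\partial y_v$.
\end{proof}

\begin{lem}\label{lem:height}
There is a function $h:V\to\mathbb{Z}$, called the \textbf{height}, such that for every vertex $v$:
\begin{enumerate}
\item[(H1)] $|h(v)-h(w)|\le D$ for all $w\in N[v]$;
\item[(H2)] at most $k$ vertices $w\in N[v]$ have $h(w)\le h(v)-2$;
\item[(H3)] at most $R$ vertices $w\in N[v]$ have $h(w)\le h(v)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the weights of Lemma~\ref{lem:weights} and put $h(v)=\lfloor-\log_Ky_v\rfloor$.

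If $v$ and $w$ are adjacent, the second term in \eqref{eq:weights} gives
\[
y_w/y_v\le\bigl((2k+1)\Delta\bigr)^2\le9\Delta^4\le\Delta^6,
\]
and the same holds with $v$ and $w$ exchanged. As $K\ge8$, we get $|\log_Ky_v-\log_Ky_w|\le2\log\Delta$. This proves (H1).

If a neighbour $w$ has $h(w)\le h(v)-2$, then $y_w>Ky_v$. Its contribution to \eqref{eq:weights} exceeds
\[
\Bigl(\frac K{K+1}\Bigr)^2>1-\frac2K=1-\frac1{2(k+1)}.
\]
Any $k+1$ such neighbours would contribute more than $k+1/2$. This proves (H2).

If a neighbour $w$ has $h(w)\le h(v)+1$, then $y_w>y_v/K^2$, and its contribution exceeds $(K^2+1)^{-2}$. So there are at most $(k+1/2)(K^2+1)^2\le R-1$ such neighbours. This proves (H3).
\end{proof}

Fix such a function $h$, and let
\[
U(v)=\{w\in N[v]:\ h(v)-1\le h(w)\le h(v)\}.
\]

\begin{lem}\label{lem:colours}
There are colourings $\theta:V\to[R^2]$ and $\chi:V\to\{0,1\}^D$ such that, for every vertex $v$, the map $\theta$ is injective on $U(v)$ and the map $\chi$ is injective on $N(v)$.
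\end{lem}

\begin{proof}
By (H3), $|U(v)|\le R$. If $z\in U(v)$, then $v\in N[z]$ and $h(v)\le h(z)+1$. So by (H3) again, $z$ lies in $U(v)$ for at most $R$ vertices $v$. Thus $\theta(z)$ has to differ from the colours of at most $R(R-1)$ other vertices, and $\theta$ can be chosen greedily.

Similarly, $\chi(z)$ has to differ from the colours of at most $\Delta(\Delta-1)<2^D$ other vertices.
\end{proof}

\section{Box Representations and Orderings}\label{sec:orders}

By an \emph{ordering} we mean a linear order. The two lemmas below are standard (see \cite{CFS,ABC,SW}), and hold for every graph $G$.

\begin{defn}
An ordering of $V(G)$ \textbf{separates} a pair $(u,v)$ of distinct non-adjacent vertices if $u$ precedes every vertex of $N[v]$.
\end{defn}

\begin{lem}\label{lem:tobox}
Suppose that there are $p\ge1$ orderings such that, for all distinct non-adjacent $u$ and $v$, one of them separates $(u,v)$ or $(v,u)$. Then $\boxi(G)\le p$.
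\end{lem}

\begin{proof}
Each ordering $\pi$ gives one coordinate. Writing $\pi(z)$ for the position of $z$, assign to $v$ the interval $[\min_{w\in N[v]}\pi(w),\ \pi(v)]$. If $u$ and $v$ are adjacent and $\pi(u)<\pi(v)$, then both intervals contain $\pi(u)$. If $\pi$ separates $(u,v)$, then the interval of $u$ ends before that of $v$ begins.
\end{proof}

\begin{lem}\label{lem:frombox}
There are $2\boxi(G)$ orderings of $V(G)$ such that, for all distinct non-adjacent $u$ and $v$, in one of them $u$ precedes every vertex of $N(v)$.
\end{lem}

\begin{proof}
For each coordinate of an optimal box representation, order the vertices once by increasing right endpoint and once by decreasing left endpoint. In some coordinate the intervals of $u$ and $v$ are disjoint. If the interval of $u$ is on the left, it ends before the interval of any neighbour of $v$ ends. The other case is symmetric.
\end{proof}

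Our orderings will be indexed by a cover-free family and by a universal family of binary vectors. We recall the usual random constructions (see \cite{FK,KS}).

\begin{lem}\label{lem:families}
Let $\Omega$ be a set of size $n\ge1$, and let $r\ge1$.
\begin{enumerate}
\item[(a)] There is a family of at most $\lceil e(r+1)^2\ln(n+1)\rceil$ subsets of $\Omega$ with the following property. For every $a\in\Omega$ and every $Z\subseteq\Omega\setminus\{a\}$ with $|Z|\le r$, some member contains $a$ and is disjoint from $Z$.
\item[(b)] There is a family of at most $\lceil r2^r\ln(2n+1)\rceil$ vectors in $\{0,1\}^\Omega$ such that every assignment of values to at most $r$ coordinates agrees with some member.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put each element into each set independently with probability $1/(r+1)$. There are at most $(n+1)^{r+1}$ pairs $(a,Z)$, and one set serves a given pair with probability at least $1/(e(r+1))$. For (b), take independent uniform vectors. There are at most $(2n+1)^r$ assignments, and one vector agrees with a given assignment with probability at least $2^{-r}$. In both cases the expected number of unserved requirements is less than $1$.
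\end{proof}

\section{Degeneracy vs Boxicity: The Upper Bound}\label{sec:up}

Let $G,h,\theta,\chi$ be as in Section~\ref{sec:height}. Fix an injective numbering $\nu:V\to\mathbb{N}$. Let $\bar h(z)\in\mathbb{Z}_{D+1}$ be the residue of $h(z)$ modulo $D+1$. By (H1),
\begin{equation}\label{eq:residue}
\text{if } w\in N[v] \text{ and } h(w)<h(u)\le h(v), \text{ then } \bar h(w)\ne\bar h(u).
\end{equation}

Let $\mathcal{A}$ be the family given by Lemma~\ref{lem:families}(a) for $\Omega=\mathbb{Z}_{D+1}$ and $r=k+1$. Let $\mathcal{B}$ be the family given by Lemma~\ref{lem:families}(b) for $2D+2$ coordinates and $r=k+1$. We write a member of $\mathcal{B}$ as $(\alpha,\beta,\tau)$, where
\[
\alpha\in\{0,1\}^{\mathbb{Z}_{D+1}},\qquad\beta\in\{0,1\}^D,\qquad\tau\in\{0,1\}.
\]

We define three kinds of orderings. In the last two kinds some vertices are \emph{active}. They come first, sorted lexicographically by a key, and the inactive vertices follow in any order.

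\medskip\noindent\textbf{Definition of the ordering $\pi_0$.}
Sort all vertices by increasing height, breaking ties arbitrarily.

\medskip\noindent\textbf{Definition of the ordering $\pi_{\gamma,A,\tau}$, for $\gamma\in[R^2]$, $A\in\mathcal{A}$ and $\tau\in\{0,1\}$.}
A vertex $z$ is active if $\theta(z)=\gamma$ and $\bar h(z)\in A$. Its key is $\bigl(h(z),\,(-1)^\tau\nu(z)\bigr)$.

\medskip\noindent\textbf{Definition of the ordering $\rho_{\alpha,\beta,\tau}$, for $(\alpha,\beta,\tau)\in\mathcal{B}$.}
A vertex $z$ is active if $\alpha(\bar h(z))=1$. Its key is $\bigl(h(z),\,\chi(z)\oplus\beta,\,(-1)^\tau\nu(z)\bigr)$. Here $\oplus$ is bitwise addition modulo $2$, and bit strings are compared lexicographically.

\medskip
The second kind is the analogue of the colour-class interval graphs of \cite{CS}. The middle entry of the key in the third kind comes from the construction of Hajnal \cite{Spencer}.

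In the next three lemmas, $u$ and $v$ are distinct non-adjacent vertices with $h(u)\le h(v)$.

\begin{lem}\label{lem:far}
If $h(v)-h(u)>D$, then $\pi_0$ separates $(u,v)$.
\end{lem}

\begin{proof}
By (H1), every $w\in N[v]$ has $h(w)\ge h(v)-D>h(u)$.
\end{proof}

\begin{lem}\label{lem:near}
If $h(v)-h(u)\le1$, then some $\pi_{\gamma,A,\tau}$ separates $(u,v)$.
\end{lem}

\begin{proof}
Put $\gamma=\theta(u)$ and
\[
W=\{w\in N[v]:\ h(w)\le h(u),\ \theta(w)=\gamma\}.
\]
Each $w\in W$ either has $h(w)\le h(v)-2$ or lies in $U(v)$. By (H2) and Lemma~\ref{lem:colours}, $|W|\le k+1$. A vertex of $W$ with height $h(u)$ lies in $U(v)$, so there is at most one such vertex. If it exists, call it $w_0$ and choose $\tau$ with $(-1)^\tau\nu(u)<(-1)^\tau\nu(w_0)$. Otherwise let $\tau=0$.

By \eqref{eq:residue}, some $A\in\mathcal{A}$ contains $\bar h(u)$ and contains no $\bar h(w)$ with $w\in W$ and $h(w)<h(u)$. In $\pi_{\gamma,A,\tau}$ the vertex $u$ is active. Every vertex of $N[v]$ is inactive, has greater height than $u$, or equals $w_0$. In each case it comes after $u$.
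\end{proof}

\begin{lem}\label{lem:middle}
If $h(v)-h(u)\ge2$, then some $\rho_{\alpha,\beta,\tau}$ separates $(u,v)$.
\end{lem}

\begin{proof}
Let $W=\{w\in N[v]:h(w)\le h(u)\}$. Then $W\subseteq N(v)$, and $|W|\le k$ by (H2). We require $\alpha(\bar h(u))=1$, and we add one requirement for each $w\in W$.
\begin{enumerate}
\item If $h(w)<h(u)$, require $\alpha(\bar h(w))=0$.
\item If $h(w)=h(u)$ and $\chi(w)\ne\chi(u)$, let $i$ be the first position in which these strings differ, and require $\beta_i=\chi(u)_i$.
\item If $h(w)=h(u)$ and $\chi(w)=\chi(u)$, require $(-1)^\tau\nu(u)<(-1)^\tau\nu(w)$.
\end{enumerate}
The requirements on $\alpha$ are consistent by \eqref{eq:residue}. Those on $\beta$ are consistent because each asks $\beta$ to agree with $\chi(u)$ in some position. The third case occurs at most once, since $\chi$ is injective on $N(v)$. We have fixed at most $k+1$ coordinates, so some $(\alpha,\beta,\tau)\in\mathcal{B}$ meets all the requirements.

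In the corresponding ordering $u$ is active, so it precedes every vertex of greater height. This takes care of $N[v]\setminus W$. A vertex $w$ in the first case is inactive. In the second case, $\chi(u)\oplus\beta$ and $\chi(w)\oplus\beta$ agree before position $i$, and in that position they have the values $0$ and $1$ respectively. In the third case the last entry of the key puts $u$ before $w$.
\end{proof}

Lemmas~\ref{lem:far}, \ref{lem:near} and \ref{lem:middle} cover every non-adjacent pair. Since $R=O(k^5)$ and $D=O(\log\Delta)$, Lemma~\ref{lem:tobox} gives
\begin{equation}\label{eq:count}
\boxi(G)\ \le\ 1+2R^2|\mathcal{A}|+|\mathcal{B}|\ =\ O(k^{12}\log\log\Delta)+O(k2^k\log\log\Delta).
\end{equation}
As $k^{12}=O(2^k)$, we have proved the following.

\begin{thm}\label{thm:upper}
Let $2\le k\le\Delta$ and $\Delta\ge4$. Every $k$-orientable graph of maximum degree at most $\Delta$ has boxicity $O(k2^k\log\log\Delta)$, with an absolute implied constant. In particular, $b(k,\Delta)=O(k2^k\log\log\Delta)$.
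\end{thm}

\section{Tightness Result}\label{sec:tight}

Theorem~\ref{thm:upper} might suggest that Theorem~\ref{thm:MM} can be improved whenever $k$ is much smaller than $\Delta$. We show that, for $k\ge(1+\varepsilon)\log\log\Delta$, it cannot.

\begin{thm}\label{thm:lower}
There are constants $c>0$ and $\Delta_0$ with the following property. If $\Delta\ge\Delta_0$ and $2\le k\le\Delta^{1/5}$, then there is a bipartite graph $G$ with at most $2\Delta$ vertices, maximum degree at most $\Delta$, and all degrees on one side at most $k$, such that
\[
\boxi(G)\ge c\min\{\log\Delta,\ 2^k\log\log\Delta\}.
\]
If also $k\ge(1+\varepsilon)\log\log\Delta$ with $0<\varepsilon\le1$, then $G$ can be chosen with $\boxi(G)\ge c\,\varepsilon k\log\Delta$.
\end{thm}

Let $\pi_1,\dots,\pi_p$ be orderings of $[m]$. For $u\in[m]$ and a sequence $S$ of elements of $[m]$, let
\[
J(u,S)=\{i\in[p]:\ u\text{ strictly precedes every entry of }S\text{ in }\pi_i\}.
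\]
We say that $S$ \emph{covers} $u$ if $J(u,S)=\emptyset$. The main step is to show that covering is not too rare.

\begin{lem}\label{lem:cover}
Let $s,\ell,p\ge1$ and $j\ge0$ be integers with
\[
s\le2^j,\qquad 3s-1+j\le k,\qquad p\le s2^j\ell/4 .
\]
For any $p$ orderings of $[m]$, the fraction $\varphi$ of pairs $(u,S)\in[m]\times[m]^k$ in which $S$ covers $u$ satisfies
\[
\log(1/\varphi)\le32p/s+2^{\ell+2}+10 .
\]
\end{lem}

We first derive the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m=\lfloor\sqrt\Delta\rfloor$ and $\ell=\lfloor\log\log m\rfloor-5$. We take $\Delta_0$ large enough for all the estimates below. In particular $\ell\ge4$ and $k\le\sqrt m$. Let $s\ge1$ and $j\ge0$ be integers with $s\le2^j$ and $3s-1+j\le k$, to be chosen later, and put
\[
p=\left\lfloor s\cdot\min\Bigl\{\frac{\log m}{256},\ \frac{2^j\ell}4\Bigr\}\right\rfloor .
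\]

\begin{claim}\label{cl:family}
There are $S_1,\dots,S_{m^2}\in[m]^k$ such that, for every choice of $p$ orderings of $[m]$, some $S_a$ covers an element that does not occur in it.
\end{claim}

Choose the sequences independently and uniformly, and fix $p$ orderings. Lemma~\ref{lem:cover} gives $\varphi\ge2^{-10}m^{-1/4}$. A uniform element of $[m]$ occurs in $S_a$ with probability at most $k/m\le m^{-1/2}$. So $S_a$ covers an element that does not occur in it with probability at least $\varphi-m^{-1/2}\ge2^{-11}m^{-1/4}$. The probability that no $S_a$ does so is at most $\exp(-2^{-11}m^{7/4})$.

Since $p\le\sqrt m\log m$, there are at most $(m!)^p\le\exp(m^{3/2}\log^2m)$ choices of orderings. The union bound proves the claim.

\medskip
Let $G$ have the vertices $1,\dots,m$ and $v_1,\dots,v_{m^2}$, with $v_a$ adjacent to the entries of $S_a$. It has the required number of vertices and the required degrees. Suppose that $2\boxi(G)\le p$. Restrict the orderings of Lemma~\ref{lem:frombox} to $[m]$, and add arbitrary ones until there are $p$. For these orderings no $S_a$ covers an element that does not occur in it, contrary to Claim~\ref{cl:family}. Hence $2\boxi(G)\ge p+1$, and so, for an absolute constant $c'>0$,
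\begin{equation}\label{eq:lower}
\boxi(G)\ \ge\ c's\min\{\log\Delta,\ 2^j\log\log\Delta\}.
\end{equation}

The choice $s=1$, $j=k-2$ gives the first assertion. For the second, take $s=\lceil\varepsilon k/8\rceil$ and $j=k-3s+1$. Then $j\ge(1-3\varepsilon/8)k-2$. Since $k\ge\log\log\Delta_0\ge8$, we have
\[
2^j>j\ge5k/8-2\ge k/8+1\ge s,
\]
so this choice is allowed. Also $(1-3\varepsilon/8)(1+\varepsilon)\ge1$, which gives $j\ge\log\log\Delta-2$. The right side of \eqref{eq:lower} is therefore at least $c'\varepsilon k(\log\Delta)/32$.
\end{proof}

Shrinking the set $J(u,S)$ step by step is a familiar approach to Dushnik's problem; compare \cite{Kierstead}. We must also keep $(u,S)$ close to uniform. For this, each step draws its new elements as conditionally independent copies, given only a short summary of the past.

We write $H$ for entropy and $\MI$ for mutual information, and use their basic properties from \cite{CT}. The \emph{deficiency} of a random vector $Z$ with values in $[m]^r$ is $\df(Z)=r\log m-H(Z)$.

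We need one estimate. A nonnegative integer random variable with mean $x$ has entropy at most $g(x)=\log(1+x)+x\log(1+1/x)$, which is the entropy of the geometric distribution with that mean. The function $g$ is increasing and concave, and $g(x)\le x\log\bigl(e(1+1/x)\bigr)$. Hence, if $M=(M_1,\dots,M_p)$ has nonnegative integer entries and $t\ge0$,
\begin{equation}\label{eq:entropy}
\sum_i\Ex M_i\le xp\ \text{ and }\ x\ge4^{-t}\quad\Longrightarrow\quad H(M)\le p\,g(x)\le xp\,(2t+3).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We construct a random pair $(u,S)$ of small deficiency in which $S$ covers $u$ with probability at least $1/2$.

Let $u$ be uniform in $[m]$, and let $S_0$ be uniform in $[m]^{s-1}$ and independent of $u$. Then $\df(u,S_0)=0$. In each ordering, $u$ strictly precedes all entries of $S_0$ with probability at most $1/s$. We extend $S_0$ to sequences $S_1,\dots,S_j$, and write $J_t=J(u,S_t)$. We will maintain
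\begin{equation}\label{eq:invariant}
\Ex|J_t|\le\frac p{s2^t},
\end{equation}
which holds for $t=0$.

\begin{claim}\label{cl:step}
Suppose that \eqref{eq:invariant} holds for $t$, and let $r=\lceil s/2^t\rceil$. We can append $r$ random entries to $S_t$ so that the resulting sequence $S_{t+1}$ satisfies
\[
\Ex|J_{t+1}|\le\tfrac12\,\Ex|J_t|\qquad\text{and}\qquad\df(u,S_{t+1})\le\df(u,S_t)+\frac ps\cdot\frac{2t+3}{2^t}.
\]
\end{claim}

Let $Z_1=(u,S_t)$, and let $Z_2,\dots,Z_r$ be independent copies of it. Write $u_a$ for the first entry of $Z_a$. Define $M=(M_1,\dots,M_p)$ by
\[
M_i=|\{a\in[r]:\ i\in J(Z_a)\}|.
\]
Draw $(Z'_1,\dots,Z'_r)$ from the conditional distribution of $(Z_1,\dots,Z_r)$ given $M$, conditionally independently of $(Z_1,\dots,Z_r)$. Let $T=(u'_1,\dots,u'_r)$ list the first entries of the $Z'_a$. We obtain $S_{t+1}$ by appending $T$ to $S_t$.

The unconditional distribution of $T$ is that of $(u_1,\dots,u_r)$, which is uniform on $[m]^r$. Thus
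\[
\df(u,S_{t+1})-\df(u,S_t)=\MI(Z_1;T)\le\MI(Z_1;M),
\]
where the inequality holds because $Z_1$ and $T$ are independent given $M$. As the $Z_a$ are independent,
\[
\sum_a\MI(Z_a;M)\le\MI(Z_1,\dots,Z_r;M)\le H(M).
\]
The terms on the left are equal by symmetry, so $\MI(Z_1;M)\le H(M)/r$. By \eqref{eq:invariant}, we may apply \eqref{eq:entropy} with $x=r/(s2^t)\ge4^{-t}$. This gives $H(M)/r\le(p/s)(2t+3)2^{-t}$, as required.

Next fix $i\in[p]$. Let $Y$ be the number of indices $a$ such that $i\in J(Z_a)$ and $u_a$ strictly precedes all entries of $T$ in $\pi_i$. By symmetry, $\Pr(i\in J_{t+1})=\Ex Y/r$.

Condition on a value of $M$ with $M_i\ge1$. Choose $a$ uniformly among the $M_i$ indices with $i\in J(Z_a)$. Independently, choose $a'$ uniformly among the $M_i$ indices with $i\in J(Z'_{a'})$. Given $M$, the elements $u_a$ and $u'_{a'}$ are independent and identically distributed. So $u_a$ strictly precedes $u'_{a'}$ in $\pi_i$ with probability at most $1/2$. It follows that $\Ex(Y\mid M)\le M_i/2$, and this also holds when $M_i=0$. Therefore
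\[
\Pr(i\in J_{t+1})\le\frac{\Ex M_i}{2r}=\frac12\Pr(i\in J_t).
\]
Summing over $i$ proves the claim.

\medskip
Apply Claim~\ref{cl:step} for $t=0,\dots,j-1$. Since $\sum_{t\ge0}(2t+3)2^{-t}=10$, we have $\df(u,S_j)\le10p/s$. Since $\lceil s/2^t\rceil\le1+(s-1)/2^t$, the length of $S_j$ is at most $3(s-1)+j\le k-2$.

Put $J=J_j$. By \eqref{eq:invariant}, $\Ex|J|\le\ell/4$, so $|J|\le\ell$ with probability at least $3/4$. Apply \eqref{eq:entropy} to the indicator vector of $J$, with $x=1/(s2^j)\ge4^{-j}$. This gives
\[
H(J)\le\frac ps\cdot\frac{2j+3}{2^j}\le\frac{3p}s .
\]

Two more entries will remove all of $J$. Let $Q=2^{2^\ell}$ and $n=4Q$. Given $J$ and elements $x_1,\dots,x_n\in[m]$, call an index $a$ \emph{good} if there are two distinct indices $b,c\ne a$ such that $J\cap J(x_a,(x_b,x_c))=\emptyset$. The next claim is the classical counting argument behind the lower bound $\log\log m$ in Dushnik's problem \cite{Spencer}.

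\begin{claim}\label{cl:good}
If $|J|\le\ell$, then at most $Q$ indices are not good.
\end{claim}

For $i\in J$, order the indices by the positions of their elements in $\pi_i$, breaking ties by index. For $a\ne b$, let $P(a,b)$ be the set of those $i\in J$ for which $b$ comes before $a$. Then $P(b,a)=J\setminus P(a,b)$. Put $\Sigma(a)=\{P(a,b):b\ne a\}$.

Suppose that $\Sigma(a)=\Sigma(b)$ with $a\ne b$. Then $P(b,a)\in\Sigma(a)$, so some $c\ne a$ has $P(a,c)=J\setminus P(a,b)$. For each $i\in J$, one of $b,c$ comes before $a$, and so $a$ is good. (If $c=b$, then $J$ is empty and any third index can replace $c$.) Hence the indices that are not good have distinct sets $\Sigma(a)$. There are at most $2^{2^{|J|}}\le Q$ such sets, which proves the claim.

\medskip
Let $\mu_J$ be the conditional distribution of $u$ given $J$. Put $x_1=u$. Given $(u,S_j)$, draw $x_2,\dots,x_n$ independently from $\mu_J$. If the index $1$ is good, let $(w,w')=(x_b,x_c)$ for the first pair $(b,c)$ that shows this. Otherwise let $(w,w')=(x_2,x_3)$. Form $S$ by appending $w$ and $w'$ to $S_j$, and then independent uniform entries until the length is $k$.

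Given $J$, the elements $x_1,\dots,x_n$ are independent and identically distributed. By Claim~\ref{cl:good}, if $|J|\le\ell$ then the index $1$ is good with conditional probability at least $3/4$. So $S$ covers $u$ with probability $q\ge9/16>1/2$.

It remains to bound the deficiency of $(u,S)$. Let $\omega(J)$ be the probability of the value taken by $J$. Since $u$ is uniform, $\mu_J(z)\le1/(m\,\omega(J))$ for every $z\in[m]$. The pair $(w,w')$ always equals $(x_b,x_c)$ for some distinct $b,c\ge2$. So, for all $z,z'\in[m]$,
\[
\Pr\bigl((w,w')=(z,z')\mid u,S_j\bigr)\le n^2\mu_J(z)\mu_J(z')\le\frac{n^2}{m^2\,\omega(J)^2}.
\]
Hence $H(w,w'\mid u,S_j)\ge2\log m-2\log n-2H(J)$. As $\log n=2^\ell+2$, we obtain
\[
\df(u,S)\le\frac{10p}s+2\log n+2H(J)\le\frac{16p}s+2^{\ell+1}+4 .
\]

On the other hand, conditioning on whether $S$ covers $u$ gives
\[
H(u,S)\le1+q\log(\varphi m^{k+1})+(1-q)\log m^{k+1}.
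\]
Thus $q\log(1/\varphi)\le\df(u,S)+1$. Since $q>1/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the main theorem of Section 2]
The upper bound combines Theorems~\ref{thm:MM} and \ref{thm:upper}. For the lower bounds we may assume $\Delta\ge\Delta_0$, since the finitely many other pairs $(k,\Delta)$ affect only the constant $c$. If $k\le\Delta^{1/5}$, use Theorem~\ref{thm:lower}, whose graphs are $k$-degenerate. If $k>\Delta^{1/5}$, use the fact that there are graphs of maximum degree at most $k$ and boxicity $\Omega(k\log k)$ \cite{EKT,ABC}. They are $k$-degenerate, and $k\log k\ge(k\log\Delta)/5$.
\end{proof}

\noindent\textbf{The remaining factor $k$.}
For fixed $k$ and $\Delta\to\infty$, we have placed the coefficient of $\log\log\Delta$ between $\Omega(2^k)$ and $O(k2^k)$. Apply Lemma~\ref{lem:frombox} to the incidence graph of the $k$-subsets of $[m]$. It shows that Dushnik's problem can be solved with $2b(k,m^k)$ orderings. So an upper bound of smaller order in $k$ would improve the bound of Hajnal and Spencer. By \eqref{eq:count}, a lower bound of larger order in $k$ would improve the lower bound $\Omega(2^r\log n)$ of Kleitman and Spencer \cite{KS} for the families in Lemma~\ref{lem:families}(b). As far as we know, both of these problems are open.

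\section{Consequences on Special Classes of Graphs}

\subsection{Degenerate Graphs on $n$ Vertices}

\begin{thm}\label{thm:order}
For fixed $k\ge2$, the largest boxicity of a $k$-degenerate graph on $n$ vertices is $\Theta(\log\log n)$. For fixed $\varepsilon>0$ and $(1+\varepsilon)\log\log n\le k\le n^{1/6}$, it is $\Theta(k\log n)$.
\end{thm}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper} with $\Delta=n$ and the bound $O(k\log n)$ of \cite{ACM}. For the lower bounds, apply Theorem~\ref{thm:lower} with $\Delta=\lfloor n/2\rfloor$ and add isolated vertices.
\end{proof}

\subsection{Graphs of Bounded Arboricity or Thickness}

The \emph{arboricity} of a graph is the least number of forests that cover its edges. Its \emph{thickness} is the least number of planar graphs that do so.

\begin{thm}\label{thm:thick}
For fixed $a\ge2$, a graph of arboricity or thickness at most $a$, and of maximum degree at most $\Delta$, has boxicity $O(\log\log\Delta)$.
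\end{thm}

\begin{proof}
Forests are $1$-orientable, and planar graphs are unions of three forests. So the graph is $3a$-orientable, and Theorem~\ref{thm:upper} applies with $k=\min\{3a,\Delta\}$.
\end{proof}

\noindent\textbf{Sharpness of Theorem~\ref{thm:thick}.}
For $k=2$, the graph of Theorem~\ref{thm:lower} is a union of two star forests. It has at most $2\Delta$ vertices and boxicity $\Omega(\log\log\Delta)$. So the bound is sharp both in terms of $\Delta$ and in terms of the number of vertices.

\subsection{Comparability Graphs and Poset Dimension}

The \emph{dimension} of a poset is the least number of linear extensions whose intersection is the poset.

\begin{thm}
Let $d(k,\Delta)$ be the largest dimension of a poset whose comparability graph is $k$-degenerate and has maximum degree at most $\Delta$. The main theorem of Section 2 remains true, with other absolute constants, when $b(k,\Delta)$ is replaced by $d(k,\Delta)$.
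\end{thm}

\begin{proof}
The dimension of a poset is at most twice the boxicity of its comparability graph \cite{ABC}. This gives the upper bound.

For the lower bounds we may again assume $\Delta\ge\Delta_0$. If $k\le\Delta^{1/5}$, regard the graph in the proof of Theorem~\ref{thm:lower} as a poset, with each $v_a$ below the entries of $S_a$. Consider linear extensions whose intersection is this poset. If $u\in[m]$ does not occur in $S_a$, then $u$ precedes $v_a$ in one of them, and so it precedes every entry of $S_a$. By Claim~\ref{cl:family} there must be more than $p$ extensions. The same choices of $s$ and $j$ now give the bounds.

If $k>\Delta^{1/5}$, use the posets of \cite{EKT}, which have comparability degree at most $k$ and dimension $\Omega(k\log k)$.
\end{proof}

\end{document}
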